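# Ionization of many-electron systems: an absorber for all times and the Kepler radius of no return

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct absorbing boundary conditions in basis expansion whose error is controlled uniformly in time. They apply to the $N$-electron Schrödinger equation with unregularized Coulomb forces, moving nuclei of total charge $Z\ge N-1$, and a laser field of any strength. The absorber is a complex scaling outside a sphere that follows a radial Kepler orbit. We prove that it leaves the wave function exact where all electrons are inside the sphere. Confining the basis to a surrounding box causes an error that falls off like a Gaussian in the layer width and has no growth in time. For bounded nuclear and quiver motion, a propagation time $T$ requires only the box radius $(1+o(1))(2Q_0T^2/\pi^2)^{1/3}$, where $Q_0=Z-(N-1)/4$. We also prove that a state which has left the box cannot return. For one and two electrons, and hence for H, H$_2^+$, He and H$_2$, this radius of no return is sharp, including the constant.

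## I. Introduction

An atom or molecule in an intense laser field emits fast electrons and populates weakly bound states at the same time. The fast electrons cover distances proportional to the propagation time and have to be removed from a calculation. The slow ones may come back much later and have to be kept. An absorber must do both, in the presence of Coulomb forces that reach into the absorbing region.

On spatial grids one commonly uses masks or imaginary potentials [1]. For basis expansions, Uhlmann, Kunert and Schmidt [2] introduced the potential $-\mathrm i f(\hat H(t))$, which assigns finite lifetimes to the adiabatic states of positive energy. It lowers norm and energy and works well in small bases. However, it damps a continuum electron wherever that electron is. For constant $\hat H$ it replaces $\Psi(t)$ by $e^{-tf(\hat H)}\Psi(t)$, so an error remains even in a complete basis. Later methods for Gaussian bases use heuristic or calculated lifetimes [3] or spatial absorbing potentials [4].

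The most accurate absorber in use is exterior complex scaling [5,6]. Scrinzi reached machine precision with it in one-electron tests [7]. It has been compared with perfectly matched layers [8] and implemented for many electrons [9]. On the other hand, Tao et al. found long-time errors that could be controlled only by enlarging the grid [10]. Fourier contour methods avoid an artificial boundary, but the potential has to be cut off [11]. We know of no published error bound for an absorber in a driven many-electron Coulomb system that is uniform in time, nor of a sharp law for the size of the region that must be kept.

In this work both are derived. Three known ingredients enter:

- time-scaled coordinates [12];
- analytic distortion by a vector field [5];
- the definite sign of repulsive forces in virial estimates with a convex weight [13].

The length scale $t^{2/3}$ is familiar from zero-energy scattering [14], and the charge $Z-1/4$ from Wannier's threshold theory [15]. The new step is to let the length scale decelerate along a screened Kepler orbit. The inertial force and the electron repulsion then together cancel the amplification caused by the complex-scaled nuclear attraction.

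The paper is organized as follows. The absorber is defined in section II A and its norm balance is derived in section II B. Its parameters are fixed in section II C, and the basis expansion is given in section II D. Section III contains the error bound (III A), the no-return property (III B) and the sharp radius (III C). Two technical proofs are placed in the appendices. All results are analytical.

## II. Absorbing boundary conditions

### A. The Schrödinger equation in a Kepler frame

We use atomic units and the dipole approximation. The nuclei have charges $Z_A>0$ with sum $Z\ge N-1$. They follow prescribed, non-colliding $C^2$ trajectories $\mathbf R_A(t)$. The laser field $\mathbf E(t)$ is continuous. In the Kramers–Henneberger frame [16], $\mathbf x_j=\mathbf r_j-\boldsymbol\alpha(t)$ with $\ddot{\boldsymbol\alpha}=-\mathbf E$, the Schrödinger equation reads

$$
\mathrm i\partial_t\Psi=\Big[-\frac12\sum_j\Delta_j-\sum_{j,A}\frac{Z_A}{|\mathbf x_j-\mathbf X_A(t)|}+\sum_{j<k}\frac1{|\mathbf x_j-\mathbf x_k|}\Big]\Psi ,
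\tag{1}
$$

where $\mathbf X_A=\mathbf R_A-\boldsymbol\alpha$. All Hamiltonians below commute with permutations and do not act on spin.

The idea comes from classical mechanics. Far from the nuclei, the outermost electron at distance $r$ is attracted with the force $Z/r^2$. Each other electron pushes it outwards with at least $1/(4r^2)$. It therefore cannot be turned around faster than a particle in the field of the charge $Z-(N-1)/4$.

Accordingly, we choose $0\le\beta<1$ and a function $s(t)\ge s_0>0$ with

$$
\ddot s=-\frac Q{s^2},\qquad Q=\frac Z{(1-\beta)^2}-\frac{N-1}4,\qquad |\mathbf X_A(t)|\le\beta s(t)
\tag{2}
$$

on the time interval of interest, which starts at $t=0$ and may be infinite. If the $\mathbf X_A$ are bounded, the parabolic orbit

$$
s(t)=\big(s_0^{3/2}+\tfrac32\sqrt{2Q}\,t\big)^{2/3}
\tag{3}
$$

with large enough $s_0$ is admissible for all $t\ge0$. Hyperbolic orbits accommodate dissociation at bounded velocities.

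We put $\mathbf y_j=\mathbf x_j/s$, $\rho_j=|\mathbf y_j|$, $Y=(\mathbf y_1,\dots,\mathbf y_N)$ and

$$
\Psi=s^{-3N/2}e^{\mathrm i s\dot s|Y|^2/2}\,u_0(Y,t).
\tag{4}
$$

This unitary transformation adds the potential $\frac12s\ddot s|Y|^2=-Q|Y|^2/(2s)$. The *inner region* is the set where all $\rho_j\le1$, and $\Pi$ is the projector onto it.

Outside the unit sphere the coordinates are distorted:

$$
\mathbf z=\zeta(\rho)\,\frac{\mathbf y}{\rho},\qquad \zeta=\rho+\theta h(\rho),\qquad
h'(\rho)=\begin{cases}0,&\rho\le1,\\ \sin^2\dfrac{\pi(\rho-1)}{2\ell},&1<\rho<1+\ell,\\ 1,&\rho\ge1+\ell,\end{cases}
\tag{5}
$$

with $h(0)=0$. The function $h$ is convex. The parameter $\theta=\theta_1+\mathrm i\theta_2$ lies in the quarter disc $\theta_1,\theta_2\ge0$, $|\theta|\le1$.

For real $\theta$, the map

$$
(\mathcal T_\theta u)(Y)=\prod_j\Big[\zeta'(\rho_j)^{1/2}\frac{\zeta_j}{\rho_j}\Big]\,u(\mathbf z_1,\dots,\mathbf z_N),\qquad \zeta_j=\zeta(\rho_j),
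$$

is unitary. It turns the equation for $u_0$ into

$$
\mathrm i\partial_tu_\theta=\hat H_\theta u_\theta,\qquad \hat H_\theta=\frac1{s^2}\sum_j\hat K_j+\frac1sU .
\tag{6}
$$

With $m=1/\zeta'$, $D=\rho^{-1}\partial_\rho\,\rho$, the angular momentum $\hat{\mathbf L}$ and $\mathbf Y_A=\mathbf X_A/s$, one has

$$
\hat K=-\frac12Dm^2D+\frac{\hat{\mathbf L}^2}{2\zeta^2}+W,\qquad W=\frac{\zeta'''}{4\zeta'^3}-\frac{5\zeta''^2}{8\zeta'^4},
\tag{7}
$$

$$
U=-\frac Q2\sum_j\zeta_j^2-\sum_{j,A}\frac{Z_A}{\sqrt{(\mathbf z_j-\mathbf Y_A)^2}}+\sum_{j<k}\frac1{\sqrt{(\mathbf z_j-\mathbf z_k)^2}} .
\tag{8}
$$

Equation (7) is the usual kinetic operator of smooth exterior scaling [17].

For complex $\theta$, equations (6)–(8) define $\hat H_\theta$. Squares of vectors are taken without conjugation, and roots on the principal branch. The absorber is the case $\theta=\mathrm i$:

$$
\hat H_{\rm abs}=\hat H_{\theta=\mathrm i}=\hat H_0-\mathrm i\hat V_{\rm abs}.
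\tag{9}
$$

The operator $\hat V_{\rm abs}$ consists of one- and two-electron terms and vanishes in the inner region. The other values of $\theta$ are needed only in proofs.

Let $\Sigma=\{u\in H^2:|Y|^2u\in L^2\}$. We call a function of time *regular* if it is continuous in $\Sigma$ and continuously differentiable in $L^2$. For every $\theta$ we use the same initial state

$$
u_\theta(0)=\psi=\Pi\psi\in\Sigma,\qquad \|\psi\|\le1 .
$$

A bound state is brought to this form by cutting off its tail smoothly. By unitarity, this changes the exact solution at all times only by the norm of the tail.

Appendix A shows that (6) has a unique regular solution and that

$$
\Pi u_\theta(t)=\Pi u_0(t).
\tag{10}
$$

We write $u_{\rm abs}$ for the solution with $\theta=\mathrm i$.

### B. The norm balance for many electrons

Write $\zeta_j=\xi_j+\mathrm i\eta_j$ and $h_j=h(\rho_j)$. Both $\xi$ and $\eta$ are nondecreasing in $\rho$. For $\rho\le1$ one has $\eta=0$, and otherwise

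$$
0\le\eta=\theta_2h\le h\le\xi-1 .
\tag{11}
$$

We estimate the imaginary parts of the three terms in (8). The first is $-Q\sum_j\xi_j\eta_j$.

*Nuclear attraction.* One can factorize $(\mathbf z-\mathbf Y_A)^2=(\zeta-w)(\zeta-\bar w)$, where $w$ depends on the direction of $\mathbf y$ and $|w|=|\mathbf Y_A|\le\beta$. For $\xi\ge1$, the function $f(\zeta)=[(\zeta-w)(\zeta-\bar w)]^{-1/2}$ is analytic and is real for real $\zeta$. Its derivative obeys

$$
|f'|=\frac{|f|}2\left|\frac1{\zeta-w}+\frac1{\zeta-\bar w}\right|\le\frac1{(\xi-\beta)^2}\le\frac1{(1-\beta)^2\xi^2}.
$$

We integrate from $\xi$ to $\xi+\mathrm i\eta$. The attraction of electron $j$ then contributes at most

$$
\tilde Z\,\eta_j/\xi_j^2,\qquad \tilde Z=Z/(1-\beta)^2 .
\tag{12}
$$

*Electron repulsion.* Consider a pair with $\rho_1\ge\rho_2$ and $\rho_1>1$. If both electrons are inside, the term is real. Let $\lambda$ be the squared sine of half the angle between $\mathbf y_1$ and $\mathbf y_2$. Then

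$$
q:=(\mathbf z_1-\mathbf z_2)^2=\lambda\zeta_+^2+(1-\lambda)\zeta_-^2,
$$

$$
\zeta_\pm=\zeta_1\pm\zeta_2=(\rho_1\pm\rho_2)(1+\theta k_\pm),\qquad k_\pm=\frac{h_1\pm h_2}{\rho_1\pm\rho_2}.
\tag{13}
$$

For $\rho_1=\rho_2$ the term $\zeta_-$ is absent. Convexity gives $h_1/\rho_1\ge h_2/\rho_2$, hence $0\le k_+\le k_-\le1$. It follows that

$$
0\le\arg\zeta_+\le\arg\zeta_-\le\pi/4 .
$$

Also $|\zeta_-|\le|\zeta_+|$, because $\operatorname{Re}\zeta_1\bar\zeta_2\ge0$. Finally, $|\zeta_\pm|\ge\rho_1\pm\rho_2$, and both terms of $q$ lie in the first quadrant. Therefore

$$
2\arg\zeta_+\le\arg q\le\frac\pi2,\qquad \frac{|\mathbf y_1-\mathbf y_2|^2}{\sqrt2}\le|q|\le|\zeta_+|^2 .
\tag{14}
$$

Thus the distortion creates no new singularity, and the pair absorbs least when the electrons are on opposite sides:

$$
-\operatorname{Im}q^{-1/2}\ge\frac{\sin\arg\zeta_+}{|\zeta_+|}=\frac{\eta_1+\eta_2}{|\zeta_+|^2}\ge\frac{\eta_1+\eta_2}{4|\zeta_1|^2}\ge\frac{\eta_1+\eta_2}4-\frac{\eta_1}2\big(1-|\zeta_1|^{-2}\big).
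$$

By (11), $\xi^{-2}-|\zeta|^{-2}\le(\xi-1)^2/\xi^2\le1-\xi^{-2}$. Hence $1-|\zeta|^{-2}\le2(1-\xi^{-2})$. Adding the nonnegative term $\eta_2(1-\xi_2^{-2})$, we obtain the symmetric bound

$$
\operatorname{Im}q^{-1/2}\le\sum_{j=1,2}\eta_j\Big[-\frac14+\big(1-\xi_j^{-2}\big)\Big].
\tag{15}
$$

*The sum.* Each electron belongs to $N-1$ pairs. With $Q=\tilde Z-(N-1)/4$, the three contributions give

$$
\operatorname{Im}U\le-\sum_j\eta_j\Big[Q(\xi_j-1)+(\tilde Z-N+1)\big(1-\xi_j^{-2}\big)\Big].
$$

Since $\tilde Z\ge N-1$, equation (11) yields the central inequality

$$
\boxed{\ \operatorname{Im}U\le-Q\,\theta_2\sum_jh_j^2\ }
\tag{16}
$$

The total potential is absorbing at every point of configuration space. For a sphere at rest the first term of (8) would be missing. The positive term (12) would then leave a bound that grows exponentially in time.

*Kinetic energy.* The coefficients $m^2$ and $\zeta^{-2}$ in (7) have nonpositive imaginary parts, so only $W$ can increase the norm. It is supported in $1\le\rho\le1+\ell$. With $x=\pi(\rho-1)/\ell$ and $|\zeta'|\ge1$,

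$$
|W|\le\frac{\pi^2}{8\ell^2}\Big(|\cos x|+\frac54\sin^2x\Big)\le\frac{1.45\,\pi^2}{8\ell^2}<\frac{1.8}{\ell^2}.
$$

Hence, for all $u\in\Sigma$,

$$
\operatorname{Im}\langle u|\hat H_\theta u\rangle\le\dot\gamma\,\|u\|^2,\qquad \gamma(t)=\frac{1.8N}{\ell^2}\int_0^t\frac{\mathrm dt'}{s^2}.
\tag{17}
$$

In particular, $e^{-\gamma(t)}\|u_\theta(t)\|$ never increases.

### C. The parameters of the absorber

By (2), the integral in (17) equals $[\dot s(0)-\dot s(t)]/Q$. On an elliptic or parabolic orbit, $|\dot s|\le\sqrt{2Q/s_0}$. On a hyperbolic orbit, $\dot s$ keeps its sign and $\dot s^2$ varies by at most $2Q/s_0$. In every case

$$
\tau:=\int\frac{\mathrm dt}{s^2}\le\frac{\sqrt8}\nu,\qquad \nu=\sqrt{Qs_0},
\tag{18}
$$

even if the time interval is infinite.

For an accuracy parameter $\Lambda>0$ we choose

$$
\ell=2\sqrt{N/\nu},\qquad \delta=\ell+\sqrt{\Lambda/\nu},\qquad R(t)=(1+2\delta)\,s(t).
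\tag{19}
$$

The *box* is the ball $|\mathbf x|<R(t)$, that is, $\rho<1+2\delta$. With this choice

$$
N\tau/\ell^2\le1/\sqrt2,\qquad e^{\gamma(t)}\le e^{1.8/\sqrt2}<3.6 .
\tag{20}
$$

We now show that $u_\theta$ is confined to the box for $\theta_2>0$, using the method of exponential weights [18]. Let $\varphi(0)=0$, with $\varphi'=2\nu\theta_2h$ on $(1+\ell,1+\delta)$ and $\varphi'=0$ elsewhere. On that interval $h=\rho-1-\ell/2$. Hence

$$
\varphi(\rho)=\theta_2\nu\delta(\delta-\ell)\ge\theta_2\Lambda\qquad\text{for }\rho\ge1+\delta .
\tag{21}
$$

Put $F=\sum_j\varphi(\rho_j)$ and $g=e^{F-\gamma}u_\theta$. Then

$$
\frac{\mathrm d}{\mathrm dt}\|g\|^2=2e^{-2\gamma}\operatorname{Im}\langle e^{2F}u_\theta|\hat H_\theta u_\theta\rangle-2\dot\gamma\|g\|^2 .
$$

The weight affects only the radial kinetic terms. Write $m^2=\mu_0-\mathrm i\mu$ with $\mu\ge0$. After an integration by parts, the radial term of electron $j$ contributes $2/s^2$ times the integral of

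$$
-\frac\mu2|D_jg|^2+\frac\mu2\varphi'^2|g|^2+\mu_0\varphi'\operatorname{Im}(\bar g\,D_jg).
\tag{22}
$$

Where $\varphi'\ne0$, one has $m=1/(1+\theta)$ and $\mu=2\theta_2(1+\theta_1)|m|^4$. Maximizing over $D_jg$ bounds (22) there by

$$
\frac{|m|^4}{2\mu}\varphi'^2|g|^2\le\nu^2\theta_2h_j^2|g|^2\le sQ\,\theta_2h_j^2|g|^2 .
$$

This is cancelled by the potential, because of (16). The term $W$ is cancelled by $\dot\gamma$, and the angular terms are nonpositive. Thus

$$
\frac{\mathrm d}{\mathrm dt}\|g\|^2\le-\frac1{s^2}\sum_j\int_{\rho_j>1+\delta}\mu\,|D_jg|^2 .
\tag{23}
$$

Since $g(0)=\psi$, we have $\|g(t)\|\le1$. Let $\Pi_\delta$ project onto the set where all $\rho_j\le1+\delta$. Then (21) gives

$$
\|(1-\Pi_\delta)u_\theta(t)\|\le e^{\gamma(t)-\theta_2\Lambda}.
\tag{24}
$$

For $\theta=\mathrm i$, one has $\mu=1/2$ in (23), and $F\ge\Lambda$ is independent of $\rho_j$ in the region of integration. Integrating (23) in time yields

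$$
\int\frac{\mathrm dt}{s^2}\,e^{-2\gamma}\sum_j\int_{\rho_j>1+\delta}|D_ju_{\rm abs}|^2\le2e^{-2\Lambda}.
\tag{25}
$$

No restriction on the energy of the electrons has been used.

### D. Basis expansion

Let $\Phi_1(t),\dots,\Phi_M(t)$ be regular, linearly independent, antisymmetric functions. They may be Slater determinants of Gaussians attached to the moving nuclei. The coefficients of $v=\sum_na_n\Phi_n$ are propagated with

$$
\dot a=-S^{-1}\big(\mathrm iH+V_{\rm abs}+B\big)a .
\tag{26}
$$

Here $S$, $H$ and $V_{\rm abs}$ are the matrices of $1$, $\hat H_0$ and $\hat V_{\rm abs}$, and $B_{nn'}=\langle\Phi_n|\dot\Phi_{n'}\rangle$. This has the form of the equations in [2], with a different absorber matrix. The initial value $v(0)$ is the orthogonal projection of $\psi$.

Put $\mathcal L=\mathrm i\partial_t-\hat H_{\rm abs}$. Equation (26) says that $\mathcal Lv$ is orthogonal to the basis. For any regular $w(t)$ in the span of the basis, (17) therefore gives

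$$
\frac{\mathrm d}{\mathrm dt}\|v-w\|^2\le2\dot\gamma\|v-w\|^2+2\|v-w\|\,\|\mathcal Lw\|.
$$

Consequently,

$$
\|v(t)-w(t)\|\le3.6\Big[\|v(0)-w(0)\|+\int_0^te^{-\gamma}\|\mathcal Lw\|\,\mathrm dt'\Big].
\tag{27}
$$

The choice $w=0$ shows that $\|v(t)\|\le3.6$ in every basis and for all times.

## III. Results

### A. Accuracy for all times

Let $c(Y)=\prod_jc_1(\rho_j)$. Here $c_1=1$ for $\rho\le1+\delta$, $c_1=\cos^2[\pi(\rho-1-\delta)/2\ell]$ up to $\rho=1+\delta+\ell$, and $c_1=0$ beyond. The function $cu_{\rm abs}$ is supported strictly inside the box. We measure how well the basis resolves it by

$$
\varepsilon_{\rm b}(t)=\inf_w\Big[\|d(t)\|+3.6\,\|d(0)\|+3.6\int_0^t\|\mathcal Ld\|\,\mathrm dt'\Big],\qquad d=w-cu_{\rm abs},
\tag{28}
$$

where $w$ runs over the regular functions in the span of the basis.

**Result 1.** *Assume (2) and (19). In every basis and at every time,*

$$
\|\Pi v(t)-\Pi u_0(t)\|\le7e^{-\Lambda}+\varepsilon_{\rm b}(t).
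\tag{29}
$$

*Suppose that the linear combinations of a sequence of spin orbitals approximate, in the one-electron $\Sigma$ norm, every smooth function with compact support in $\rho<1+2\delta$. If all determinants of the first $n$ orbitals are used, then $\varepsilon_{\rm b}\to0$ as $n\to\infty$, uniformly on finite time intervals.*

*Proof.* Where $c_1$ varies, $m^2=-\mathrm i/2$. There

$$
[\hat K,c_1]=\frac{\mathrm i}4\,(2c_1'D+c_1''),\qquad |c_1'|\le\frac\pi{2\ell},\qquad |c_1''|\le\frac{\pi^2}{2\ell^2}.
$$

We sum over the electrons and apply the Schwarz inequality in $j$ and $t$. With (24), (25) and (20) this gives

$$
\int e^{-\gamma}\big\|[\hat H_{\rm abs},c]u_{\rm abs}\big\|\,\mathrm dt\le\Big[\frac\pi4\sqrt{\frac{2N\tau}{\ell^2}}+\frac{\pi^2}8\frac{N\tau}{\ell^2}\Big]e^{-\Lambda}<1.81\,e^{-\Lambda}.
\tag{30}
$$

Now insert $\mathcal Lw=\mathcal Ld-[\hat H_{\rm abs},c]u_{\rm abs}$ into (27). Since $c\psi=\psi$, one has $\|v(0)-w(0)\|\le\|d(0)\|$. By (10), $\Pi(v-u_0)=\Pi(v-w)+\Pi d$. As $3.6\times1.81<7$, this proves (29).

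For the second statement, mollify $cu_{\rm abs}$ in space. This approximates it in $C(\Sigma)\cap C^1(L^2)$ by a function in $C^1(\Sigma)$ that is still supported in the box. The latter is approximated by finite sums of fixed smooth functions with $C^1$ coefficients. Each such function is a $\Sigma$ limit of sums of orbital products. Antisymmetrization then gives trial functions $w$ for which the bracket in (28) tends to zero. ∎

The term $7e^{-\Lambda}$ bounds the whole error due to the absorber and the finite box. It does not depend on the propagation time, the electron energies or the pulse shape. With the orbit (3), one absorber serves for $0\le t<\infty$, in a box that grows like $t^{2/3}$.

If $\varepsilon$ denotes the right-hand side of (29), the probability that at least one electron has left the sphere,

$$
P_{\rm ion}=1-\|\Pi u_0\|^2,
$$

is obtained within $\varepsilon(2+\varepsilon)$. The amplitude of any normalized state in the inner region is obtained within $\varepsilon$.

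A finished calculation can also be certified. Applying (17) to $v-u_{\rm abs}$ and using (10) gives

$$
\|\Pi v(t)-\Pi u_0(t)\|\le3.6\Big[\|v(0)-\psi\|+\int_0^t\|\mathcal Lv\|\,\mathrm dt'\Big].
\tag{31}
$$

This extends the usual residual estimate for unitary propagation [19]. It holds for any regular trial function $v$, including multiconfiguration functions with optimized orbitals. Its right-hand side contains only known quantities.

### B. The radius of no return

The box also has a meaning for the exact dynamics. Let $p(t)$ be the probability, computed from (1) without any absorber, that all electrons lie within $|\mathbf x|\le R(t)$.

**Result 2.** *Assume (2) and (19). For all $0\le t_1\le t_2$,*

$$
\|\Pi u_0(t_2)\|\le3.6\,\big[p(t_1)^{1/6}+e^{-\Lambda/3}\big].
\tag{32}
$$

Thus, if at some time an electron is almost certainly outside the box, no later laser pulse or nuclear motion compatible with (2) can reassemble the system in the inner region.

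*Proof.* By appendix A, $G(\theta)=\Pi_\delta u_\theta(t_1)$ is analytic in the quarter disc and continuous on its closure. Everywhere $\|G\|\le e^{\gamma(t_1)}$. For real $\theta$ one has $u_\theta=\mathcal T_\theta u_0$ and $\zeta(1+\delta)\le1+2\delta$, so $\|G\|\le p(t_1)^{1/2}$.

Take $\theta_*=e^{\mathrm i\pi/4}\sqrt{\tan(\pi/12)}$. The harmonic measure of the circular arc at this point is

$$
\frac2\pi\arg\frac{1+\theta_*^2}{1-\theta_*^2}=\frac13 .
$$

By symmetry, each straight side also has measure $1/3$. Since $\ln\|G\|$ is subharmonic,

$$
\|G(\theta_*)\|\le p(t_1)^{1/6}e^{2\gamma(t_1)/3}.
$$

Moreover, $\operatorname{Im}\theta_*=0.366\ldots>1/3$. Together with (24) this gives

$$
e^{-\gamma(t_1)}\|u_{\theta_*}(t_1)\|\le p(t_1)^{1/6}+e^{-\Lambda/3}.
$$

The left-hand side does not increase when $t_1$ is replaced by $t_2$. Equations (10) and (20) now yield (32). ∎

### C. The sharp radius: H, H$_2^+$ and H$_2$

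We now assume $|\mathbf X_A(t)|\le X_{\max}$ and consider a finite propagation time $T$. The natural orbit starts and ends at $s_0$. Its turning point $s_{\max}(Q,s_0,T)$ is reached at $T/2$ and is determined by

$$
T=\sqrt{\frac{2s_{\max}^3}Q}\left[\frac\pi2-\int_0^{s_0/s_{\max}}\sqrt{\frac x{1-x}}\,\mathrm dx\right].
\tag{33}
$$

Take $s_0=T^{4/7}$ and $\beta=X_{\max}/s_0$, and let $T\to\infty$ at fixed $N$, $Z$ and $X_{\max}$. Then $Q=Q_0+O(T^{-4/7})$. Both $\nu^{-1/2}$ and the integral in (33) are $O(T^{-1/7})$. Results 1 and 2 therefore hold with

$$
\boxed{\ \max_tR(t)=R_{\rm K}\Big[1+O\big((1+\sqrt\Lambda)\,T^{-1/7}\big)\Big],\quad R_{\rm K}=\Big(\frac{2Q_0T^2}{\pi^2}\Big)^{1/3},\quad Q_0=Z-\frac{N-1}4\ }
\tag{34}
$$

If a larger inner region $s_0=\kappa T^{2/3}$ is wanted, the same formulas give, at fixed $\Lambda$,

$$
\max_tR(t)=s_{\max}(Q_0,s_0,T)\,\big[1+O(T^{-1/6})\big].
\tag{35}
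$$

To test these radii, place the electrons at the corners of a regular polygon around the nuclei. Each then feels the effective charge

$$
Q_1=Z-\frac14\sum_{k=1}^{N-1}\frac1{\sin(\pi k/N)} .
\tag{36}
$$

Wave packets that follow this configuration give the next result, which is proved in appendix B.

**Result 3.** *Let $Q_1>0$, fix $\kappa>0$ and $0<\sigma<1$, and put $s_0=\kappa T^{2/3}$. For any nuclear motion and laser field with $|\mathbf X_A|\le X_{\max}$, there is a normalized antisymmetric initial state supported in $|\mathbf x_j|\le s_0$ with the following two properties, each with probability $1-O(T^{-1/3})$:*

1. *At time $T/2$, all electrons are beyond $\sigma s_{\max}(Q_1,s_0,T)$.*
2. *At time $T$, all electrons are again within $s_0$.*

For $N=1$ and $N=2$ one has $Q_1=Q_0$. In these cases (32) becomes false if the radius (35) is reduced by any fixed factor. Since $s_{\max}(Q_0,s_0,T)/R_{\rm K}\to1$ as $\kappa\to0$, the constant in $R_{\rm K}$ is the exact threshold in this limit. An absorber that discards the amplitude crossing a smaller sphere loses almost the entire state of Result 3, although that state returns.

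This is a statement about the region from which electrons come back. It does not restrict methods that encode that region in another way, for example by nonlocal boundary conditions.

Table I evaluates the leading term for the systems studied in [2] and for two atoms. An electron of unit velocity travels 4134 a.u. in the same time.

**Table I.** The radius $(2QT^2/\pi^2)^{1/3}$ in a.u. for $T=100$ fs. The corrections in (34) are not included. They are substantial at this $T$, because the constants in (19) have not been optimized.

| System | $Q_0$ | $Q_1$ | Radius for $Q_0$ | Radius for $Q_1$ |
|---|---|---|---|---|
| H | 1 | 1 | 151 | 151 |
| H$_2^+$ | 2 | 2 | 191 | 191 |
| H$_2$, He | 7/4 | 7/4 | 182 | 182 |
| Li | 5/2 | $3-1/\sqrt3$ | 205 | 203 |

## IV. Conclusions

We have given an absorber for the many-electron Schrödinger equation in basis expansion that is stable in every basis and has a boundary error of at most $7e^{-\Lambda}$ for all times. Both properties rest on inequality (16): in a frame that follows a screened Kepler orbit, the complex-scaled potential is absorbing everywhere. The same inequality gives a radius of no return for the exact driven dynamics. This radius grows like $T^{2/3}$, and its constant is sharp for one and two electrons.

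The results have the following limits.

- They describe the region in which all $N$ electrons are present, and hence total ionization and bound-state populations. Separating the charge states requires a treatment of the residual ion, as in [20].
- The nuclear trajectories are prescribed. Self-consistent nuclear forces and the nonlinear Kohn–Sham equations of [2] are not covered.
- The resolution error $\varepsilon_{\rm b}$ may grow with time, and no rate in the basis size has been derived.
- For $N\ge3$ a gap remains between $Q_0$ and $Q_1$.
- The method has not been implemented, so we make no claim about its cost relative to empirically tuned absorbers.

## Appendix A: Existence, analyticity and equation (10)

It suffices to work on a finite time interval. Uniqueness follows from (17).

*Real $\theta$.* We use a theorem of Yajima [21]. Suppose that each one- and two-body potential lies in $C_t(L^2)+C_t(L^\infty)$, and its time derivative lies in $L^2_t(L^{6/5})+L^1_t(L^\infty)$. Then there is a unitary propagator, and data in $\Sigma$ give regular solutions.

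The potentials in (1) qualify, since their time derivatives have only $|\mathbf x|^{-2}$ singularities. The maps (4) and $\mathcal T_\theta$ preserve regularity, and $\mathcal T_\theta\psi=\psi$. Hence $u_\theta=\mathcal T_\theta u_0$. As $\Pi\mathcal T_\theta=\Pi$, equation (10) holds for real $\theta$.

*Complex $\theta$.* We use Kato's theorem [22]. Suppose that the operators $A(t)$ generate semigroups bounded by $e^{Ct'}$ with a common $C$, have a common domain, and are strongly $C^1$ in $t$ on that domain. Then they generate a propagator. Solutions starting in the domain are continuous in the graph norm and $C^1$ in the Hilbert space.

We first freeze the nuclei, as in [23]. Let $\mathbf f_t$ be the flow of the vector field $\sum_A\dot{\mathbf Y}_A\,b(\mathbf y-\mathbf Y_A)$, where $b$ is a smooth bump function equal to 1 near zero. If its support is small enough, then $\mathbf f_t(\mathbf Y_A(0))=\mathbf Y_A(t)$, and $\mathbf f_t$ is the identity for $\rho\ge1$. Let $\mathcal F_t$ be the corresponding unitary change of all electron coordinates, and put

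$$
\tilde H=\mathcal F_t\hat H_\theta\mathcal F_t^{-1}+\mathrm i\dot{\mathcal F}_t\mathcal F_t^{-1}.
$$

The last term is a symmetric first-order operator with bounded coefficients. Thus (17) also holds for $\tilde H$.

The flow is bi-Lipschitz, and its first two time derivatives are Lipschitz in space. Together with (14), this bounds the transformed Coulomb terms and their first two time derivatives by $C(1+|\mathbf y_j-\mathbf Y_A(0)|^{-1})$ or $C|\mathbf y_j-\mathbf y_k|^{-1}$. By Hardy's inequality they map $H^1$ to $L^2$. Hence $\tilde H(t):\Sigma\to L^2$ is $C^1$ in $t$.

It remains to check the generator property. Put $\vartheta=\arg(1+\theta)\in(0,\pi/4]$. The principal part of $\tilde H$ has divergence form with bounded Lipschitz coefficients. For each electron, the coefficient matrix is real and positive in $\rho<1$. Outside, up to the factor $1/(2s^2)$, it has the radial and tangential eigenvalues $m^2$ and $\rho^2/\zeta^2$. Their moduli are at least $1/4$ and their arguments lie in $[-2\vartheta,0]$. Also,

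$$
-\zeta^2=-(1+\theta)^2\rho^2+O(1+\rho).
$$

After multiplication by $e^{\mathrm i(\pi/2-\vartheta)}$, all these leading coefficients have real parts bounded below by a positive constant. For large $C$, the form of

$$
\mathcal A=e^{\mathrm i(\pi/2-\vartheta)}\tilde H+C
$$

is therefore bounded and coercive on $\{u\in H^1:|Y|u\in L^2\}$. By the Lax–Milgram theorem, $\mathcal Au=f$ has a weak solution for every $f\in L^2$.

This solution lies in $\Sigma$. To see this, move the Coulomb, first-order and bounded terms to the right-hand side, which becomes some $f_1\in L^2$. Testing with $w_n^2u$, where $w_n=\min(|Y|,n)$, gives

$$
\|w_n\nabla u\|^2+\|w_n|Y|u\|^2\le C'\big(\|f_1\|\,\|w_n|Y|u\|+\|w_n\nabla u\|\,\|u\|+\||Y|u\|^2\big).
$$

Letting $n\to\infty$ shows that $|Y|^2u\in L^2$. Elliptic regularity by difference quotients then gives $u\in H^2$.

Thus $\tilde H-Ce^{\mathrm i(\pi/2+\vartheta)}$ maps $\Sigma$ onto $L^2$, and we may take $C\cos\vartheta>\sup\dot\gamma$. By (17) and the Lumer–Phillips theorem [22], $-\mathrm i\tilde H(t)$ generates a semigroup with growth rate at most $\sup\dot\gamma$. Kato's theorem applies. Undoing $\mathcal F_t$ gives a propagator $P_\theta(t,t')$ for (6), of norm at most $e^{\gamma(t)-\gamma(t')}$.

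*Dependence on $\theta$.* By (13), $|\partial_\theta q|\le4|\mathbf y_1-\mathbf y_2|^2$. With (14), Hardy's inequality and the explicit coefficients in (7) and (8), it follows that $\hat H_\theta:\Sigma\to L^2$ is Lipschitz in the closed quarter disc and analytic inside, uniformly in $t$. From (17),

$$
\|u_\theta(t)-u_{\theta'}(t)\|\le e^{\gamma(t)}\int_0^t\|(\hat H_\theta-\hat H_{\theta'})u_{\theta'}\|\,\mathrm dt' .
$$

So $u_\theta(t)$ is continuous in $\theta$ up to the boundary. The same argument applies to any initial time and any data in $\Sigma$. By density, $P_\theta$ is strongly continuous in $\theta$. In the interior, Duhamel's formula gives

$$
\frac{u_\theta(t)-u_{\theta'}(t)}{\theta-\theta'}=-\mathrm i\int_0^tP_\theta(t,t')\,\frac{\hat H_\theta-\hat H_{\theta'}}{\theta-\theta'}\,u_{\theta'}(t')\,\mathrm dt' .
$$

The right-hand side converges as $\theta\to\theta'$, by dominated convergence. Hence $u_\theta(t)$ is analytic in $\theta$.

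The function $\Pi[u_\theta(t)-u_0(t)]$ vanishes for $0\le\theta\le1$. By Schwarz reflection and the identity theorem, it vanishes in the whole quarter disc. This proves (10).

## Appendix B: Returning wave packets

Measure lengths in units of $T^{2/3}$ and time in units of $T$. Equation (1) becomes a semiclassical equation on the time interval $[0,1]$, with $\hbar=T^{-1/3}$. The nuclei now lie within $X_{\max}\hbar^2$ of the origin. Let $V_0$ be the potential with all nuclei at the origin.

Choose $0<\kappa'<\kappa$ so close to $\kappa$ that $s_{\max}(Q_1,\kappa',1)>\sigma s_{\max}(Q_1,\kappa,1)$. This is possible because the solution of (33) is continuous in $s_0$.

On a regular polygon of radius $r$, the $k$th neighbour exerts the radial force $1/[4r^2\sin(\pi k/N)]$, and the tangential forces cancel. There is thus a classical trajectory $X_{\rm c}(t)$ of $V_0$ on which the polygon keeps its shape, with

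$$
\ddot r=-Q_1/r^2,\qquad r(0)=r(1)=\kappa' .
$$

It stays a fixed distance away from all singularities.

Following [24], replace $V_0$ by its second-order Taylor polynomial around $X_{\rm c}(t)$. The resulting equation has an exact normalized solution

$$
\hbar^{-3N/4}\,G_t\!\left(\frac{X-X_{\rm c}}{\sqrt\hbar}\right)\exp\frac{\mathrm i}\hbar\big[S_{\rm c}+\dot X_{\rm c}\cdot(X-X_{\rm c})\big],
$$

where $S_{\rm c}$ is the classical action and $G_t$ is a Gaussian independent of $\hbar$.

Multiply this function by a smooth cutoff of small fixed radius around $X_{\rm c}(t)$. The radius is chosen so that the support

- avoids all singularities;
- lies in $|\mathbf x_j|<\kappa$ at $t=0$ and $t=1$;
- lies in $|\mathbf x_j|>\sigma s_{\max}(Q_1,\kappa,1)$ at $t=1/2$;
- is disjoint from its images under nontrivial permutations.

By the last condition, the packet can be antisymmetrized and normalized with a factor that stays bounded as $\hbar\to0$.

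Its residual in the full equation has three parts. The Taylor remainder contributes $O(\hbar^{3/2})$ in norm, the displacement of the nuclei contributes $O(\hbar^2)$, and the cutoff terms are exponentially small in $1/\hbar$. By unitarity, the exact solution with the same initial value differs from the packet by at most $\hbar^{-1}$ times the integrated residual. This is $O(\hbar^{1/2})$.

The probability outside the support of the packet is therefore $O(\hbar)=O(T^{-1/3})$ throughout the time interval. This proves Result 3.
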